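\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{examples}[subsection]{Examples}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\X}{\mathbb{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Smod}{\mathcal{S}mod_M}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[Direction functors for higher Schreier extensions]{Direction functors for higher Schreier extensions of monoids}
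\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define, for every $n\geq 1$, Schreier $n$-extensions of a monoid $M$ by an $M$-semimodule $K$. They are internal $(n-1)$-categories in monoids with a system of representatives, and for $n=1$ they are the usual Schreier extensions. We prove that their direction functor is a product preserving cofibration, and that the connected components of its fibre over $K$ form Patchkoria's cohomology monoid $\HH^{n+1}(M,K)$. A coarser equivalence relation gives his other cohomology monoid $H^{n+1}(M,K)$. No hypothesis is made on $M$ or on $K$. We further show that one can restrict to $(n-1)$-categories which determine their own representatives, whereas plain splices of Schreier extensions cannot be used.
\end{abstract}

\maketitle

\section{Introduction}

For a group $G$ and a $G$-module $A$, the cohomology group $H^{n+1}(G,A)$ classifies crossed $n$-fold extensions \cite{Holt,Huebschmann}. Bourn's \emph{direction functor} \cite{Bourn} explains the group structure in the case $n=1$. It sends an extension to the module it induces, it is a cofibration preserving products, and so the addition of $A$ lifts to a tensor product on the fibre over $A$. Bourn and Rodelo \cite{BR} carried this approach to all degrees, using aspherical internal higher groupoids as extensions.

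For a monoid $M$, the natural coefficients are the $M$-semimodules $K$, and cohomology takes values in commutative monoids. There are two theories, both due to Patchkoria. The monoids $\HH^q(M,K)$ were introduced in \cite{P77} and, when $M$ is a group, also in \cite{HLS}. Their quotients $H^q(M,K)$ were introduced in \cite{PI}. In degree two they describe the Schreier extensions of R\'edei \cite{Redei}; see \cite{PII}, where $K$ is taken cancellative in the case of $H^2$. Ambra, Montoli and Rodelo \cite{AMR} have recently shown that the functor $D$ which sends a Schreier extension to its semimodule is a product preserving cofibration, and that the components of its fibres are the monoids $\HH^2(M,K)$. They leave the interpretation of the higher cohomology monoids open. Among related results, extensions of length one of commutative monoids by systems of commutative monoids are classified in \cite{Pirashvili}, monoidal groupoids are classified by third cohomology \emph{groups} in \cite{CCH}, and Yoneda sequences built from Schreier extensions are considered in \cite[Section 7]{MVJ}. We know of no description by extensions of either of Patchkoria's monoids, for a general semimodule, in a degree greater than two.

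In this paper we give such a description for both theories, in all these degrees. For each $n\geq1$ we define a category $SExt^n_M$ of Schreier $n$-extensions and a direction functor
\[ D_n\colon SExt^n_M\longrightarrow \Smod, \]
with $D_1=D$. The aspherical groupoids of the theory for groups form a full subcategory of $SExt^n_M$. We prove that $D_n$ is a product preserving cofibration with symmetric monoidal fibres (Section~\ref{sec:direction}) and that, for every monoid $M$ and every $M$-semimodule $K$,
\[ \pi_0\,D_n^{-1}(K)\cong\HH^{n+1}(M,K),\qquad \pi_0\,D_n^{-1}(K)/\text{similarity}\cong H^{n+1}(M,K) \]
as commutative monoids (Theorems~\ref{thm:main} and~\ref{thm:similar}). The second isomorphism needs no cancellativity, even for $n=1$. The passage to similarity classes is necessary: the identification of isomorphism classes of extensions with $H^2(M,K)$, stated for cancellative $K$ at the end of \cite[Section 7]{AMR}, fails for $M=C_2$ and $K=\N$ (Example~\ref{ex:final}.1).

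The difficulty is that a long exact sequence compares two composites only through a \emph{difference} of elements of $K$, and so leads to a cocycle in the group completion of $K$. Indeed, Example~\ref{ex:final}.2 shows that plain splices of Schreier extensions cannot be classified by either theory compatibly with group completion. We therefore ask for representatives in every dimension, closed under composition and under a one-sided whiskering. For $n\geq2$ they are in general an additional datum. However, the classification is unchanged if one keeps only certain extensions whose representatives are determined by the underlying higher category.

Our main tool is Street's orientals \cite{Street,Steiner}, which were designed for cohomology with coefficients in a higher category, together with the cones of \cite{AM,ALM}. The axioms on representatives are modelled on Burroni's expansions (see \cite{ALM}) and on the normalisation strategies of Guiraud and Malbos \cite{GM}. Related conditions appear in \cite{GHL} for final objects of marked $2$-categories and in \cite{BL} for skew monoidal categories. The pushforward of Section~\ref{sec:direction} adapts that of \cite{PII,AMR}.

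\section{Definition and first properties of Schreier $n$-extensions}

Fix a monoid $M$, written multiplicatively, and an integer $n\geq1$. An \emph{$M$-semimodule} is a commutative monoid $K$ on which $M$ acts on the left by endomorphisms. We write $U(K)$ for its group of invertible elements and $\Smod$ for the category of $M$-semimodules.

All higher categories and functors are strict. We denote by $X_j$ the set of $j$-cells of $X$, by $s_ix$ and $t_ix$ the $i$-dimensional source and target of a cell $x$, and by $sx$ and $tx$ its immediate source and target. The composite $x\circ_iy$ is defined when $t_ix=s_iy$, and in a composite a cell of lower dimension stands for its iterated identity. If $X$ has one object, we write $+$ for $\circ_0$ and $0$ for its neutral element; this operation need not be commutative. Thus a one-object $n$-category is the same as an internal $(n-1)$-category
\[ X_n\rightrightarrows X_{n-1}\rightrightarrows\cdots\rightrightarrows X_1 \]
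in monoids. We view $M$ as a one-object category, and say that $X$ is \emph{over $M$} when a functor $p\colon X\to M$ is given. Two $1$-cells are then called \emph{parallel} if they have the same image in $M$. Two cells of higher dimension are parallel if they have the same source and the same target.

\begin{definition}
An \emph{$n$-extension} of $M$ by an $M$-semimodule $K$ is a one-object $n$-category $X$ over $M$, with a monoid homomorphism $k\colon K\to X_n$ whose values are parallel to $0$, such that
\begin{equation}\label{eq:action}
x+k(a)=k\big(p(x)a\big)+x\qquad\text{for all }x\in X_n,\ a\in K.
\end{equation}
\end{definition}

We abbreviate $k(a)+x$ to $a+x$; this cell is parallel to $x$.

\begin{definition}\label{def:schreier}
A \emph{system of representatives} on an $n$-extension is a family of subsets $B_j\subseteq X_j$, $1\leq j\leq n$, satisfying the following axioms.
\begin{enumerate}[label=(S\arabic*)]
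\item $0\in B_1$, $p(B_1)=M$, and $s(B_j)\subseteq B_{j-1}$ for $j\geq2$.
\item If $j<n$, $r\in B_j$ and $x$ is parallel to $r$, there is a cell $r\to x$ in $B_{j+1}$.
\item If $r\in B_n$, every $x$ parallel to $r$ equals $a+r$ for a unique $a\in K$; moreover, $x\in B_n$ when $a\in U(K)$.
\item If $2\leq j\leq n$, every admissible $j$-cell with source in $B_{j-1}$ belongs to $B_j$.
\end{enumerate}
Here a $j$-cell is \emph{admissible} if it is a composite along $\circ_1,\dots,\circ_{j-1}$ of identities and of cells
\[ y+r+z\qquad\text{with } y,z\in X_1,\ r\in B_j,\text{ and either } p(y)=1\text{ or } tr\in B_{j-1}. \]
A \emph{Schreier $n$-extension} $\X=(X,p,k,B)$ is an $n$-extension with a system of representatives. It is \emph{minimal} if $B$ is contained in every system of representatives on $(X,p,k)$. A \emph{morphism} of Schreier $n$-extensions is a functor over $M$ which preserves the representatives. The resulting category is denoted by $SExt^n_M$.
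\end{definition}

\begin{lemma}\label{lem:first}
In a Schreier $n$-extension:
\begin{enumerate}
\item $(a+x)\circ_i(b+y)=(a+b)+(x\circ_iy)$ for $1\leq i<n$;
\item if $r\in B_n$, $x=a+r$ and $r=b+x$, then $a\in U(K)$;
\item $k$ is a bijection onto the set of $n$-cells parallel to $0$, and the action of $M$ on $K$ is determined by~\eqref{eq:action}.
\end{enumerate}
\end{lemma}
\begin{proof}
Point (1) follows from the interchange law, which also gives $k(a)\circ_ik(b)=k(a)+k(b)$. In (2) we have $r=(b+a)+r$, so that $b+a=0$. For (3), the identity on a representative of dimension less than $n$ is a representative by (S4). Hence $B_n$ contains $0$ and a cell over each $m\in M$, and we apply (S3) to these cells.
\end{proof}

\begin{examples}\label{ex:first}
\begin{enumerate}[label=\arabic*.]
\item For $n=1$, axioms (S2) and (S4) are void. By (S3) and Lemma~\ref{lem:first}(2), $B_1$ is the set of all representatives in the sense of R\'edei, so every object is minimal. In view of \cite[Lemma 3.3]{AMR}, $SExt^1_M$ is the category $smod\text{-}SExt_M$ of \cite{AMR}.
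\item For $n=2$, $X$ is a strict monoidal category graded by $M$. For $u\in B_1$ and $x$ of the same degree, the hom-set $X(u,x)$ is a free $K$-set of rank one, and $B_2$ consists of the generators of these $K$-sets. By (S4), if $e\colon u\to x$ and $e'\colon u'\to u+z$ are representatives, so is $e'\circ_1(e+z)$. The analogue for $z+e$ is not required in general.
\item Let $M$ be a group and $X$ an internal $(n-1)$-groupoid in groups over $M$. Suppose that $X$ is aspherical: $p$ is surjective and any two parallel cells of dimension less than $n$ are joined by a cell. Let $K$ be the group of $n$-cells parallel to $0$, assumed abelian if $n=1$, with the action induced by conjugation. Declaring all cells to be representatives gives a Schreier $n$-extension, and every functor over $M$ between two such groupoids is a morphism.
\item The monoid $M$ itself, with $K=0$ and all cells as representatives, is a terminal object $\mathbf 1$ of $SExt^n_M$.
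\end{enumerate}
\end{examples}

\section{The direction functor for Schreier $n$-extensions}\label{sec:direction}

By Lemma~\ref{lem:first}(3), a morphism $\beta\colon\X\to\X'$ restricts to a monoid homomorphism $D_n\beta\colon K\to K'$. It is $M$-linear, as one sees by applying $\beta$ to~\eqref{eq:action} with $x\in B_n$ and using (S3). We obtain the \emph{direction functor}
\[ D_n\colon SExt^n_M\longrightarrow\Smod,\qquad \X\longmapsto K. \]
The product of $\X$ and $\X'$ is $X\times_MX'$, with semimodule $K\times K'$ and with the pairs of representatives as representatives. The axioms hold componentwise, since the components of an admissible cell are admissible. Hence $D_n$ preserves finite products.

If $Y$ is a one-object $n$-category over $M$ and $L$ is an $M$-semimodule, let $L\rtimes Y$ be the $n$-category with the same cells as $Y$ below dimension $n$ and with $L\times Y_n$ as set of $n$-cells. The cell $(a,x)$ has the boundary of $x$ and the same image in $M$, and
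\begin{equation}\label{eq:semidirect}
(a,x)+(b,y)=\big(a+p(x)b,\,x+y\big),\qquad (a,x)\circ_i(b,y)=(a+b,\,x\circ_iy)
\end{equation}
for $1\leq i<n$. With $k(a)=(a,0)$, this is an $n$-extension of $M$ by $L$.

\begin{theorem}\label{thm:cofibration}
The functor $D_n$ is a product preserving cofibration, and its cocartesian morphisms are stable under finite products.
\end{theorem}
\begin{proof}
Let $\X$ have direction $K$ and let $\alpha\colon K\to L$ be $M$-linear. On the $n$-cells of $L\rtimes X$ consider the equivalence relation generated by
\[ (b,a+x)\sim\big(b+\alpha(a),x\big). \]
It relates only parallel cells, and it is compatible with the compositions by~\eqref{eq:action} and Lemma~\ref{lem:first}(1). Let $\alpha_*\X$ be the quotient. It is obtained by replacing each class $A$ of parallel $n$-cells by the induced $L$-set $L\otimes_KA$. Keep the representatives of dimension less than $n$, and in dimension $n$ take the classes $[b,r]$ with $b\in U(L)$ and $r\in B_n$.

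Axioms (S1) and (S2) are inherited. If $A$ is freely generated by $r$, then $L\otimes_KA$ is freely generated by $[b,r]$ for every $b\in U(L)$; this is (S3). By~\eqref{eq:semidirect}, an admissible $n$-cell has the form $[b,x]$ with $b\in U(L)$ and $x$ admissible in $\X$; this gives (S4).

The functor $\iota\colon\X\to\alpha_*\X$, with $\iota(x)=[0,x]$ on $n$-cells, is a morphism over $\alpha$. Let $\beta\colon\X\to\X'$ satisfy $D_n\beta=\gamma\alpha$. A factorisation of $\beta$ through $\iota$ which lies over $\gamma$ must agree with $\beta$ below dimension $n$ and must send $[b,x]$ to $\gamma(b)+\beta(x)$. This formula is well defined, it is functorial by~\eqref{eq:action} and Lemma~\ref{lem:first}(1), and it preserves the representatives by (S3). Thus $\iota$ is cocartesian.

Finally, the comparison $(\alpha\times\alpha')_*(\X\times\X')\to\alpha_*\X\times\alpha'_*\X'$ is given on $n$-cells by the canonical bijections
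\[ (L\times L')\otimes_{K\times K'}(A\times A')\cong(L\otimes_KA)\times(L'\otimes_{K'}A'), \]
under which the representatives correspond. Hence it is an isomorphism.
\end{proof}

By \cite[Theorem 9]{Bourn} (see also \cite[Section 7]{AMR}), a functor with the properties in Theorem~\ref{thm:cofibration} has a symmetric monoidal fibre over every internal commutative monoid. The tensor product is the pushforward of the product along the multiplication. Every semimodule is such a monoid under $+\colon K\times K\to K$, so we have:

\begin{corollary}
Each fibre $D_n^{-1}(K)$ is symmetric monoidal, with the \emph{Baer sum} $\X\otimes\X'=+_*(\X\times\X')$ as tensor product and $K\rtimes M$ as unit.
\end{corollary}

For $n$-cells $x$ of $\X$ and $x'$ of $\X'$ over the same element of $M$, we write $x\otimes x'$ for the cell $[0,(x,x')]$ of $\X\otimes\X'$. Thus $(a+x)\otimes(b+x')=(a+b)+(x\otimes x')$, and $x\otimes x'$ is a representative when $x$ and $x'$ are.

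\section{Interlude on cohomology monoids and orientals}

Let $NM$ be the nerve of $M$. Its $q$-simplices are the symbols $[m_1|\cdots|m_q]$, and such a simplex is degenerate when some $m_i$ is $1$. In this section and the next, $S$ is a simplicial set with one vertex, endowed with a map to $NM$. Let $C_q(S)$ be the free $M$-semimodule on the non-degenerate $q$-simplices, the degenerate ones being read as $0$. For a simplex $\sigma$ whose first edge lies over $m_1$, put
\[ \partial^+\sigma=m_1\,\partial_0\sigma+\partial_2\sigma+\partial_4\sigma+\cdots,\qquad \partial^-\sigma=\partial_1\sigma+\partial_3\sigma+\cdots. \]
A \emph{$q$-cochain} is an $M$-linear map $u\colon C_q(NM)\to K$. We write $\delta^\pm u(\sigma)=u(\partial^\pm\sigma)$, and we call $f$ a \emph{cocycle} if $\delta^+f=\delta^-f$.

\begin{definition}[\cite{P77,PI}; see {\cite[Section 3]{PII}}]
The monoid $\HH^{n+1}(M,K)$ consists of the $(n+1)$-cocycles, where $f$ and $f'$ are identified if $f'=f+\delta^+g-\delta^-g$ for an $n$-cochain $g$ with values in $U(K)$. Its quotient $H^{n+1}(M,K)$ is obtained by identifying $f$ and $f'$ if, for some $n$-cochains $u$ and $v$,
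\begin{equation}\label{eq:rho}
f+\delta^+u+\delta^-v=f'+\delta^-u+\delta^+v.
\end{equation}
\end{definition}

In \cite{PII} the maps $\delta^\pm$ are interchanged in even degrees and set to zero on degenerate simplices. This changes nothing, because the definition is symmetric in the two signs and $\partial^+\sigma=\partial^-\sigma$ for degenerate $\sigma$.

We now recall what we need about the orientals $\OO_q$ (\cite{Street}; \cite[Example 3.8 and Theorem 6.1]{Steiner}). They form a cosimplicial $\omega$-category, and $\OO_q$ is freely generated, in the sense of polygraphs, by the faces of $\Delta^q$. The $1$-source of its top cell is the edge $0q$, and the $1$-target is the path through all the vertices. The generators of dimension $q-1$ occurring in the source (resp.\ target) of the top cell are the odd (resp.\ even) faces, each once. The generators of dimension $i$ occurring in its $i$-source are odd faces of those of dimension $i+1$ occurring in its $(i+1)$-source. In particular, they all contain the vertex $0$.

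For any simplicial set $T$, let $P(T)$ be the colimit of the orientals over the simplices of $T$, and let $\la\sigma\ra$ be the image of the top cell under a simplex $\sigma$. This cell is an identity when $\sigma$ is degenerate. By the skeletal filtration, $P(T)$ is freely generated by the cells $\la\sigma\ra$ with $\sigma$ non-degenerate. Thus a functor out of $P(T)$ is defined by choosing, dimension by dimension, images of the generators with the required boundaries. Note that $P(S)$ has one object and is over $M$. We write $P=P(NM)$, and $P(S)_{\leq j}$ for the $j$-category of cells of dimension at most $j$.

\begin{lemma}\label{lem:weight}
For each $j\geq1$ there is a map $w\colon P(S)_j\to C_j(S)$, the \emph{weight}, which vanishes on identities and satisfies
\[ w\la\sigma\ra=\sigma,\qquad w(x+y)=w(x)+p(x)w(y),\qquad w(x\circ_iy)=w(x)+w(y)\quad(i\geq1). \]
Moreover:
\begin{enumerate}
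\item every $j$-cell $c$, $j\geq2$, is a composite along $\circ_1,\dots,\circ_{j-1}$ of identities and of cells $y+\la\tau\ra+z$, with $y,z$ $1$-cells and $\tau$ non-degenerate, and $w(c)$ is the sum of the corresponding terms $p(y)\tau$;
\item for a simplex $\sigma$ of dimension $q\geq2$, $w(t\la\sigma\ra)=\partial^+\sigma$ and $w(s\la\sigma\ra)=\partial^-\sigma$; and for $1\leq i<q$, $w(s_i\la\sigma\ra)$ is a sum of simplices with coefficient $1\in M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The weight is the functor $P(S)_{\leq j}\to C_j(S)\rtimes M$ given by freeness. The composites described in (1) include the generators and the identities. They are closed under $+$, because $c+c'=(c+s_1c')\circ_1(t_1c+c')$ and whiskering by a $1$-cell distributes over the other compositions. This proves (1). Point (2) follows from the above description of $\OO_q$: a face whose first vertex is $l$ contributes with coefficient $m_1\cdots m_l$, where $\sigma$ lies over $[m_1|\cdots|m_q]$.
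\end{proof}

\begin{definition}
A $1$-cell of $P(S)$ is \emph{straight} if it is $0$ or a generator. A cell of higher dimension is \emph{straight} if its source is straight and its weight is a (possibly empty) sum of simplices with coefficient $1\in M$.
\end{definition}

By Lemma~\ref{lem:weight}(2), every $\la\sigma\ra$ is straight, and so are its iterated sources. The next result is proved in Appendix~\ref{app:cones}.

\begin{proposition}\label{prop:cones}
In $P=P(NM)$:
\begin{enumerate}
\item if $r$ is straight and $c$ is parallel to $r$, there is a straight cell $r\to c$;
\item a straight cell of dimension at least $2$ with straight target is an identity.
\end{enumerate}
\end{proposition}

\section{The cohomology class of a Schreier $n$-extension}

Fix a Schreier $n$-extension $\X$ with direction $K$. We enlarge $X$ to an $(n+1)$-category $\widehat X$ by adding the cells
\[ (a,x)\colon x\longrightarrow a+x\qquad(a\in K,\ x\in X_n). \]
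They compose by~\eqref{eq:semidirect} and by $(a,x)\circ_n(b,a+x)=(a+b,x)$. The target map respects the compositions by~\eqref{eq:action} and Lemma~\ref{lem:first}(1). For $n=1$ and cancellative $K$, this is the relation $\mathcal R_{\mathbb E}$ of \cite[Section 5]{AMR}. We view $\widehat X$ as an $\omega$-category with only identities in higher dimensions.

\begin{definition}
An \emph{$S$-section} of $\X$ is a functor $\phi\colon P(S)\to\widehat X$ over $M$ which sends the generators of dimension at most $n$ to representatives. An $NM$-section is simply called a \emph{section}.
\end{definition}

\begin{lemma}\label{lem:straight}
Let $j\leq n$. A functor $P(S)_{\leq j}\to X$ over $M$ which sends generators to representatives sends all straight cells to representatives.
\end{lemma}
\begin{proof}
For $1$-cells this is (S1). The image of a straight cell of higher dimension is admissible by Lemma~\ref{lem:weight}(1), and its source is a representative by induction. Now apply (S4).
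\end{proof}

\begin{proposition}\label{prop:extension}
If $S'\subseteq S$ contains the vertex, every $S'$-section extends to an $S$-section. In particular, sections exist.
\end{proposition}
\begin{proof}
We define $\phi\la\sigma\ra$, for non-degenerate $\sigma$ outside $S'$, by induction on the dimension $q$. For $q=1$ we use (S1). For $q\geq2$ we need a cell between the parallel cells $r=\phi(s\la\sigma\ra)$ and $x=\phi(t\la\sigma\ra)$. If $q\leq n+1$, then $r$ is a representative by Lemma~\ref{lem:straight}. For $q\leq n$, (S2) gives a representative $r\to x$. For $q=n+1$, (S3) gives a cell $(a,r)\colon r\to x$. If $q=n+2$, then $r$ and $x$ are parallel $(n+1)$-cells whose source $\phi(s_n\la\sigma\ra)$ is a representative, so $r=x$ by the uniqueness in (S3). If $q>n+2$, they are parallel identities, and again $r=x$.
\end{proof}

The \emph{factor set} of an $S$-section $\phi$ is the $M$-linear map $f_\phi\colon C_{n+1}(S)\to K$ which sends $\sigma$ to the first component of $\phi\la\sigma\ra$. By~\eqref{eq:semidirect}, the first component of $\phi(e)$ is $f_\phi(w(e))$ for every $(n+1)$-cell $e$. Hence
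\begin{equation}\label{eq:factor}
\phi(te)=f_\phi\big(w(e)\big)+\phi(se).
\end{equation}
For an $(n+2)$-simplex $\sigma$ the cell $\phi\la\sigma\ra$ is an identity, so Lemma~\ref{lem:weight}(2) gives
\begin{equation}\label{eq:cocycle}
f_\phi(\partial^+\sigma)=f_\phi(\partial^-\sigma).
\end{equation}
In particular, the factor set of a section is a cocycle.

\begin{lemma}\label{lem:thin}
Suppose that every edge of $S$ over $1\in M$ is degenerate, and let $\phi$ be an $S$-section. If an $(n+1)$-simplex $\sigma$ lies over a degenerate simplex of $NM$, then $f_\phi(\sigma)\in U(K)$.
\end{lemma}
\begin{proof}
We show by induction on $q$, $2\leq q\leq n+1$, that $\phi(t\la\sigma\ra)\in B_{q-1}$ for every $q$-simplex $\sigma$ over a degenerate simplex $[m_1|\cdots|m_q]$. For $q=2$ we have $t\la\sigma\ra=\la\partial_2\sigma\ra+\la\partial_0\sigma\ra$, and one of the summands is $0$.

Let $q\geq3$. The only term of $w(t\la\sigma\ra)=\partial^+\sigma$ whose coefficient can differ from $1$ is $m_1\partial_0\sigma$. If $m_1\neq1$, then $\partial_0\sigma$ lies over a degenerate simplex, so the target of $\phi\la\partial_0\sigma\ra$ is a representative by induction. In either case $\phi(t\la\sigma\ra)$ is admissible, by Lemma~\ref{lem:weight}(1). Its source $\phi(s_{q-2}\la\sigma\ra)$ is a representative, and (S4) completes the induction.

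For $q=n+1$, both $\phi(s\la\sigma\ra)$ and $\phi(t\la\sigma\ra)$ are thus representatives. The result follows from~\eqref{eq:factor}, (S3) and Lemma~\ref{lem:first}(2).
\end{proof}

\begin{proposition}\label{prop:class}
The factor sets of any two sections of $\X$ have the same class in $\HH^{n+1}(M,K)$.
\end{proposition}
\begin{proof}
Let $S$ be $NM\times\Delta^1$ with $\{*\}\times\Delta^1$ collapsed to a point, mapped to $NM$ by the projection. By Proposition~\ref{prop:extension}, two sections, placed at the two ends, extend to an $S$-section. Let $F$ be its factor set. For a $q$-simplex $\tau$ of $NM$, consider the simplices of $\tau\times\Delta^1$ given by the vertices
\begin{align*}
\tau_{(i)}&=\big((0,0),\dots,(i-1,0),(i,1),\dots,(q,1)\big), &&0\leq i\leq q+1,\\
\tau^{(i)}&=\big((0,0),\dots,(i,0),(i,1),\dots,(q,1)\big), &&0\leq i\leq q.
\end{align*}
The simplex $\tau^{(i)}$ lies over a degenerate simplex of $NM$, and it is degenerate in $S$ when $\tau$ is degenerate. By Lemma~\ref{lem:thin}, $g_i(\tau)=F(\tau^{(i)})$ defines $n$-cochains $g_0,\dots,g_n$ with values in $U(K)$.

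Let $\sigma=[m_1|\cdots|m_{n+1}]$, and put $\sigma_0=m_1\partial_0\sigma$ and $\sigma_l=\partial_l\sigma$ for $l>0$. The faces of $\sigma^{(i)}$ are, in order, $(\partial_l\sigma)^{(i-1)}$ for $l<i$, then $\sigma_{(i)}$ and $\sigma_{(i+1)}$, then $(\partial_l\sigma)^{(i)}$ for $l>i$. In equation~\eqref{eq:cocycle} for $\sigma^{(i)}$, the terms $F(\sigma_{(i)})$ and $F(\sigma_{(i+1)})$ are on opposite sides and all the others are invertible. Therefore
\[ F(\sigma_{(i+1)})=F(\sigma_{(i)})+\sum_{l<i}(-1)^{i+l}g_{i-1}(\sigma_l)-\sum_{l>i}(-1)^{i+l}g_i(\sigma_l). \]
Applying this successively for $i=0,\dots,n+1$, and setting $g=\sum_i(-1)^ig_i$, we get
\[ F(\sigma_{(n+2)})=F(\sigma_{(0)})-\delta^+g(\sigma)+\delta^-g(\sigma). \]
As $\sigma_{(0)}$ and $\sigma_{(n+2)}$ are the two ends of $\sigma\times\Delta^1$, this is the claim.
\end{proof}

We denote this class by $\cl(\X)$. A morphism $\beta\colon\X\to\X'$ extends to $\widehat X\to\widehat{X'}$, and sends a section with factor set $f$ to one with factor set $D_n\beta\circ f$. So
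\begin{equation}\label{eq:natural}
\cl(\X')=(D_n\beta)_*\cl(\X).
\end{equation}

A \emph{weak section} of $\X$ is a functor $\psi\colon P_{\leq n}\to X$ over $M$ which sends the generators of dimension less than $n$ to representatives. For an $(n+1)$-simplex $\sigma$, put $\psi^-(\sigma)=\psi(s\la\sigma\ra)$ and $\psi^+(\sigma)=\psi(t\la\sigma\ra)$. A section $\phi$ and an $n$-cochain $u$ give a weak section $\psi=u+\phi$, equal to $\phi$ below dimension $n$ and to $c\mapsto u(w(c))+\phi(c)$ on $n$-cells. Every weak section has this form: extend its restriction to the $(n-1)$-skeleton to a section $\phi$, and use (S3) on the $n$-dimensional generators. With $r=\phi(s\la\sigma\ra)\in B_n$, equation~\eqref{eq:factor} gives
\begin{equation}\label{eq:weak}
\psi^-(\sigma)=\delta^-u(\sigma)+r,\qquad \psi^+(\sigma)=\big(\delta^+u(\sigma)+f_\phi(\sigma)\big)+r.
\end{equation}

\begin{corollary}\label{cor:every}
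Every cocycle in $\cl(\X)$ is the factor set of a section of $\X$.
\end{corollary}
\begin{proof}
If $u$ takes values in $U(K)$, then $u+\phi$ sends all generators to representatives, so it extends to a section. By~\eqref{eq:weak}, the factor set of this section is $f_\phi+\delta^+u-\delta^-u$.
\end{proof}

\section{The Schreier $n$-extension associated with a cocycle}

Fix an $(n+1)$-cocycle $f$ with values in $K$. For an $(n+1)$-cell $e$ of $P$ we write $f(e)$ for $f(w(e))$. We first observe that
\begin{equation}\label{eq:invariance}
f(sc)=f(tc)\qquad\text{for every $(n+2)$-cell $c$ of $P$.}
\end{equation}
Indeed, for $c=y+\la\sigma\ra+z$ this is the cocycle identity multiplied by $p(y)$. The property holds for identities and is preserved by the compositions in Lemma~\ref{lem:weight}(1).

On the $n$-cells of $K\rtimes P_{\leq n}$ consider the equivalence relation generated by
\[ (a,te)\sim\big(a+f(e),se\big)\qquad(a\in K,\ e\in P_{n+1}). \]
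It is compatible with the compositions. To see this, note that composing $e$ with an $n$-cell $x$ leaves $f(e)$ unchanged, except that $f(x+e)=p(x)f(e)$, in agreement with~\eqref{eq:semidirect}. Let $\X_f$ be the quotient $n$-extension. As representatives we take the straight cells of dimension less than $n$, and the classes $[a,r]$ with $a\in U(K)$ and $r$ a straight $n$-cell.

\begin{proposition}\label{prop:Xf}
$\X_f$ is a Schreier $n$-extension, and $\cl(\X_f)$ is the class of $f$.
\end{proposition}
\begin{proof}
Axiom (S1) is clear, and (S2) is Proposition~\ref{prop:cones}(1).

For (S3), let $r$ be a straight $n$-cell. For each $c$ parallel to $r$ choose a straight cell $h_c\colon r\to c$. Then $[a,c]=[a+f(h_c),r]$, which proves the existence. Given any $e\colon c\to c'$, the cell $h_c\circ_ne$ is parallel to the straight cell $h_{c'}$. By Proposition~\ref{prop:cones}(1) they are joined by an $(n+2)$-cell, and~\eqref{eq:invariance} gives
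\[ f(h_{c'})=f(h_c)+f(e). \]
Hence $[a,c]\mapsto a+f(h_c)$ is well defined. It sends $[a,r]$ to $a$, because $h_r$ is an identity by Proposition~\ref{prop:cones}(2). This proves the uniqueness. So (S3) holds for $[0,r]$, and therefore for $[a,r]$ with $a\in U(K)$.

For (S4), consider $y+r+z$ with $r$ straight and with $p(y)=1$ or $tr$ straight. In the second case $r$ is an identity. In both cases the weight of $y+r+z$ has only coefficients $1$. Thus an admissible cell is a cell $c$ whose weight has only coefficients $1$ or, in dimension $n$, a class $[a,c]$ with such a $c$ and with $a\in U(K)$. If the source of $c$ is straight, so is $c$.

Finally, let $\theta\colon P\to\widehat{X_f}$ be the identity below dimension $n$, and put $\theta(c)=[0,c]$ on $n$-cells and $\theta(e)=\big(f(e),[0,se]\big)$ on $(n+1)$-cells. By~\eqref{eq:invariance} we can send all higher cells to identities. Then $\theta$ is a section with factor set $f$.
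\end{proof}

\begin{proposition}\label{prop:versal}
If $\X$ has direction $K$ and $f\in\cl(\X)$, there is a morphism $\X_f\to\X$ in the fibre $D_n^{-1}(K)$.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:every}, there is a section $\phi$ with factor set $f$. Use $\phi$ below dimension $n$, and $[a,c]\mapsto a+\phi(c)$ on $n$-cells. This is well defined by~\eqref{eq:factor}, and functorial by~\eqref{eq:action} and Lemma~\ref{lem:first}(1). It preserves the representatives by Lemma~\ref{lem:straight} and (S3), and it induces the identity on $K$.
\end{proof}

\begin{proposition}\label{prop:minimal}
$\X_f$ is minimal.
\end{proposition}
\begin{proof}
The $1$-cells of $P$ are words in the generators $\la m\ra$, $m\neq1$. The $1$-target of a generator of dimension $q\geq2$ has length $q$, and its $1$-source has length at most $1$. Hence no cell has a $1$-target shorter than its $1$-source, and the $1$-target of a composite is at least as long as that of each factor. So a non-identity $(j+1)$-cell has a $1$-target of length at least $j+1$. It follows that a $(j+1)$-cell whose target is a $j$-dimensional generator is an identity.

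Let $B'$ be any system of representatives on the $n$-extension underlying $\X_f$. We show by induction on $j\leq n$ that $\theta\la\sigma\ra\in B'_j$ for every non-degenerate $j$-simplex $\sigma$. There is a cell $r\in B'_j$ parallel to $\theta\la\sigma\ra$: this follows from (S1) if $j=1$, and otherwise from the induction hypothesis, Lemma~\ref{lem:straight} and (S2). If $j<n$, axiom (S2) gives a cell $r\to\la\sigma\ra$, which comes from $P$, so $r=\la\sigma\ra$. If $j=n$, each of $r$ and $\theta\la\sigma\ra$ generates their class of parallel cells as a $K$-set, so $\theta\la\sigma\ra\in B'_n$ by Lemma~\ref{lem:first}(2) and (S3).

By Lemma~\ref{lem:straight} and (S3), $B'$ now contains all the representatives of $\X_f$.
\end{proof}

\section{The fibres of the direction functor}

We can now compute the connected components of the fibres.

\begin{theorem}\label{thm:main}
For every $n\geq1$, every monoid $M$ and every $M$-semimodule $K$, the map $\X\mapsto\cl(\X)$ induces an isomorphism of commutative monoids
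\[ \pi_0\,D_n^{-1}(K)\cong\HH^{n+1}(M,K), \]
natural in $K$. Any two objects of the same component are joined by a single span $\X\leftarrow\X_f\to\X'$. The same map is a bijection on the components of the full subcategory of $D_n^{-1}(K)$ formed by the minimal extensions.
\end{theorem}
\begin{proof}
By~\eqref{eq:natural}, the map is constant on components and commutes with pushforwards. It is surjective by Proposition~\ref{prop:Xf}. It is injective by Proposition~\ref{prop:versal}, which also provides the span. A pair of sections of $\X$ and $\X'$, with factor sets $f$ and $f'$, is a section of $\X\times\X'$ with factor set $(f,f')$. So $f+f'$ is a factor set of $\X\otimes\X'$. The unit is a pushforward of $\mathbf 1$, hence has class $0$. The last statement follows by the same argument, since every $\X_f$ is minimal.
\end{proof}

\begin{remark}
The representatives of a minimal extension are determined by $(X,p,k)$. Thus $\HH^{n+1}(M,K)$ also classifies $n$-extensions satisfying a property, with no further datum, as in the case $n=1$. We do not claim that minimal extensions are closed under Baer sums. Note also that, unlike $D_1$, the functor $D_n$ is not conservative when $n\geq2$ and $M\neq1$: for $K=0$ the morphism $\X_0\to\mathbf 1$ is not injective on $1$-cells.
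\end{remark}

We turn to the second theory.

\begin{definition}
Two objects $\X,\X'$ of $D_n^{-1}(K)$ are \emph{similar} if they have weak sections $\psi,\psi'$ such that, for every $(n+1)$-simplex $\sigma$,
\[ \psi^+(\sigma)\otimes\psi'^-(\sigma)=\psi^-(\sigma)\otimes\psi'^+(\sigma)\qquad\text{in }\X\otimes\X'. \]
\end{definition}

For $n=1$, this asks for set-theoretic sections $m\mapsto x_m$ and $m\mapsto x'_m$, preserving the neutral element, such that $(x_m+x_l)\otimes x'_{ml}=x_{ml}\otimes(x'_m+x'_l)$.

\begin{theorem}\label{thm:similar}
For every $n\geq1$, every monoid $M$ and every $M$-semimodule $K$, similarity is a congruence on $\pi_0\,D_n^{-1}(K)$, and the quotient is isomorphic to $H^{n+1}(M,K)$. If $K$ is cancellative or $M$ is finite, two extensions are similar if and only if their pushforwards to the group completion $K^{\mathrm{gp}}$ lie in the same component.
\end{theorem}
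\begin{proof}
Write $\psi=u+\phi$ and $\psi'=v+\phi'$, and let $f,f'$ be the factor sets of $\phi,\phi'$. By~\eqref{eq:weak}, the two sides of the equation defining similarity are
\[ (f+\delta^+u+\delta^-v)(\sigma)+r\otimes r'\quad\text{and}\quad(f'+\delta^-u+\delta^+v)(\sigma)+r\otimes r', \]
where $r\otimes r'$ is a representative. By (S3), they agree for all $\sigma$ exactly when~\eqref{eq:rho} holds. Thus $\X$ and $\X'$ are similar if and only if $\cl(\X)$ and $\cl(\X')$ have the same image in $H^{n+1}(M,K)$. The first statement now follows from Theorem~\ref{thm:main}.

By the same theorem, the pushforwards lie in the same component if and only if~\eqref{eq:rho} holds in $K^{\mathrm{gp}}$ for some $K$-valued $u$ and $v$. This means that it holds in $K$, at each non-degenerate $\sigma$, after adding some element $z(\sigma)$ to both sides. If $K$ is cancellative, we are done. If $M$ is finite, let $y$ be the $n$-cochain with value $\sum_\sigma z(\sigma)$ on every non-degenerate simplex. Replacing $u,v$ by $u+y,v+y$ adds $(\delta^+y+\delta^-y)(\sigma)$ to both sides. This element has $y(\partial_{n+1}\sigma)$, and hence $z(\sigma)$, as a summand, so~\eqref{eq:rho} holds in $K$.
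\end{proof}

The following examples show that similarity, axiom (S4) and the hypothesis in the last part of Theorem~\ref{thm:similar} are all needed. All the actions are trivial.

\begin{examples}\label{ex:final}
\begin{enumerate}[label=\arabic*.]
\item Let $M=C_2$, $K=\N$ and $n$ odd. There is one non-degenerate simplex in each dimension, and its inner faces are degenerate. Every $(n+1)$-cochain is therefore a cocycle, while $\delta^+u=2u$ and $\delta^-u=0$ for $n$-cochains. So
\[ \HH^{n+1}(C_2,\N)\cong\N,\qquad H^{n+1}(C_2,\N)\cong\Z/2. \]
In particular, there are infinitely many non-isomorphic Schreier extensions of $C_2$ by the cancellative monoid $\N$, although $H^2$ has two elements.

\item Let $G=C_2\times C_2$. Summing the identity $\delta^+f=\delta^-f$ over $G^4$, for a $3$-cocycle $f$ with values in $\N$, gives $3\Sigma=2\Sigma$, where $\Sigma$ is the sum of the values of $f$. Hence $\HH^3(G,\N)=H^3(G,\N)=0$.

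Let $E$ be the dihedral group of order $8$, with centre generated by $\zeta$. The sequence
\[ \N\xrightarrow{\ \cdot2\ }\N\longrightarrow E\longrightarrow G \]
is the splice of the Schreier extensions $\N\to\N\to C_2$ and $C_2\to E\to G$. It defines a $2$-extension with $X_1=E$, $X_2=\N\times E$, $(i,x)\colon x\to i\zeta+x$ and $k(a)=(2a,0)$. The sets $B_1=E$ and $B_2=\{0,1\}\times E$ satisfy (S1)--(S3).

Replacing $\N$ by $\Z$ gives an aspherical groupoid. If $c$ is a factor set of $E$ with values in $\{0,1\}\subset\Z$, then $\frac12(\delta^+c-\delta^-c)$ is a factor set of this groupoid. So its class in $H^3(G,\Z)$ is the Bockstein of the class $\xi_1\xi_2\in H^2(G,\Z/2)$ of $E$, where $\xi_1,\xi_2$ is a suitable basis of $H^1(G,\Z/2)$. It is non-zero, as its reduction modulo $2$ is $\xi_1^2\xi_2+\xi_1\xi_2^2$. Thus no class in $\HH^3(G,\N)$ or $H^3(G,\N)$ can be assigned to the splice compatibly with group completion. By~\eqref{eq:natural}, $X$ admits no system of representatives.

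\item Let $K=(\N,\max)$, so that $K^{\mathrm{gp}}=0$. Let $M$ be generated by elements $a_\lambda$ ($\lambda\in\N^\N$), $b_i$ ($i\in\N$) and $c$, subject to $a_\lambda b_i=c$. Its elements are the words with no factor $a_\lambda b_i$. Put $f(x,y)=\lambda(i)$ if $x$ ends in $a_\lambda$ and $y$ begins with $b_i$, and $f(x,y)=0$ otherwise. For $y\neq1$ we have $f(x,yz)=f(x,y)$ and $f(xy,z)=f(y,z)$, so $f$ is a $2$-cocycle. If~\eqref{eq:rho} held with $f'=0$, then $\mu=\max(u,v)$ would satisfy
\[ \lambda(i)\leq\max\big(\mu(a_\lambda),\mu(b_i),\mu(c)\big)\qquad\text{for all }\lambda,\ i. \]
This fails for $\lambda(i)=\mu(b_i)+i+1$ and large $i$. So $\X_f$ is not similar to $K\rtimes M$, although their pushforwards to $K^{\mathrm{gp}}$ are isomorphic.
\end{enumerate}
\end{examples}

\appendix
\section{Cones in $P(NM)$}\label{app:cones}

We prove Proposition~\ref{prop:cones}, using the following facts on slices (\cite[Chapters 6, 7, 9 and Section B.5]{AM}; the formulas are those for cylinders in \cite[Section 1.3]{ALM}). For an object $o$ of an $\omega$-category $C$ there is an $\omega$-category of cones $o\backslash C$, with a functor $\pi\colon o\backslash C\to C$. Each $j$-cell $\xi$ of $o\backslash C$ has a principal $(j+1)$-cell $|\xi|$ in $C$. For $j=0$ it is an arrow $o\to\pi\xi$, and for $j\geq1$ it has the form
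\begin{equation}\label{eq:cone}
|\xi|\colon\ |t\xi|\longrightarrow|s_{j-1}\xi|\circ_{j-1}\Big(\cdots\circ_2\big(|s_1\xi|\circ_1(|s_0\xi|\circ_0\pi\xi)\big)\Big).
\end{equation}
The principal cell of an identity is an identity. The principal cell of $\xi\circ_i\xi'$ is a composite of $|\xi|$ and $|\xi'|$, each occurring once, and of identities. Finally, $\OO_{q+1}$ is the join of a point with $\OO_q$. So the functors $\OO_q\to o\backslash C$ correspond, naturally in $[q]$, to the functors $\OO_{q+1}\to C$ sending $0$ to $o$. Under this correspondence $\pi$ becomes the face $\partial_0$, and the principal cell of the image of the top cell of $\OO_q$ is the image of the top cell of $\OO_{q+1}$.

\subsection*{Lifting to the universal cover}
Let $EM$ be the nerve of the category with set of objects $M$ and one arrow $v\to vm$ for each pair $(v,m)$. We write its simplices as $v\sigma$, where $v$ is the first vertex and $\sigma$ is a simplex of $NM$. The monoid $M$ acts on the left on $Q=P(EM)$, and forgetting $v$ gives an $M$-invariant functor $\rho\colon Q\to P$. For a $j$-cell $x$ of $Q$, $j\geq1$, put
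\[ \widetilde w(x)=(s_0x)\,w(\rho x)\in C_j(NM). \]
This map is additive for all the compositions, including $\circ_0$, and it sends $\la v\sigma\ra$ to $v\sigma$. Since $Q$ is generated by the cells $\la v\sigma\ra$, it vanishes exactly on the identities.

The cells of $Q$ with $0$-source $1$ form a one-object $\omega$-category $W$, with $x+y=x\circ_0(t_0x)y$, and $\rho$ restricts to a functor $W\to P$. A simplex $[m_1|\cdots|m_q]$ defines a functor $\OO_q\to W$ as follows. A cell with $0$-source $i$ belongs to the face spanned by $i,\dots,q$, and we take its image under the simplex $1[m_{i+1}|\cdots|m_q]$. These functors are compatible with the simplicial operators. They therefore define $\ell\colon P\to W$ with $\rho\ell=id_P$. Note that $\widetilde w\ell=w$ and $t_0\ell(c)=p(c)$.

\subsection*{The contraction}
The object $1$ is initial in the above category, and coning from it sends $v\sigma$ to $1[v|\sigma]$. By the correspondence recalled above, this defines a functor $\Xi\colon Q\to1\backslash Q$ with $\pi\Xi=id_Q$. Put $h(x)=|\Xi x|$. This cell has $0$-source $1$, and $h\la v\sigma\ra=\la1[v|\sigma]\ra$; in particular $h(1)$ is an identity. Let $\eta\colon C_j(NM)\to C_{j+1}(NM)$ be the additive map with $\eta(v\sigma)=[v|\sigma]$. Then
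\[ \widetilde w\,h=\eta\,\widetilde w \]
on cells of positive dimension, since both sides are additive, vanish on identities and agree on generators. Observe that $\eta$ vanishes exactly on the sums with all coefficients $1$, and that all its values are such sums. Hence $h\ell(r)$ is an identity whenever $r$ is straight.

\begin{proof}[Proof of Proposition~\ref{prop:cones}]
For a cell $c$ of $P$ put $H(c)=\rho h\ell(c)$, so that $w(Hc)=\eta w(c)$. Suppose that $c$ is a $1$-cell or has a straight source. Then $h(s_i\ell c)$ is an identity for every $i$ less than the dimension of $c$. So~\eqref{eq:cone} reduces to
\[ H(c)\colon b(c)\longrightarrow c, \]
where $b(c)=\la p(c)\ra$ if $c$ is a $1$-cell and $b(c)=H(tc)$ otherwise. The cell $b(c)$ is unchanged if $c$ is replaced by a parallel cell. If $r$ is straight, $H(r)$ is an identity, and so $b(r)=r$.

For (1), it follows that $H(c)$ is a cell $r\to c$. It is straight, because its source is straight and its weight is $\eta w(c)$. For (2), if $e$ and $te$ are straight, then $e=b(e)=H(te)$ is an identity.
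\end{proof}

\end{document}
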